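\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\kb}{\bar{k}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\keywords{Chevalley-Shephard-Todd, pseudo-reflection, linearly reductive, torsor}

\title[A Short Proof of CST for Group Schemes]{The Chevalley-Shephard-Todd Theorem for Finite Linearly Reductive Group Schemes: A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Satriano's Chevalley-Shephard-Todd theorem for finite linearly reductive group schemes. The harder direction, from polynomial invariants to pseudo-reflections, follows from one determinant and Krull's principal ideal theorem. As originally worded, that direction is false in every odd characteristic: ``generated'' must be replaced by ``normally generated''. We prove the corrected theorem, determine exactly when the original wording holds, and recover the corresponding results for actions on smooth schemes.
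\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $V$ be a finite-dimensional vector space over a field $k$, and let $k[V]$ be its symmetric algebra. A basic problem of invariant theory is to decide which finite subgroups of $GL(V)$ have a polynomial ring of invariants. When the order of the group is invertible, the answer is classical.

\begin{theorem}[{Chevalley-Shephard-Todd, \cite[Ch.~V, \S5, Thm 4]{bourbaki}}]
Let $G\subset GL(V)$ be a finite group of order invertible in $k$. The ring $k[V]^G$ is polynomial exactly when $G$ is generated by elements whose fixed spaces are hyperplanes.
\end{theorem}

Satriano \cite{sat} considered the same problem for finite linearly reductive group schemes. We recall the terminology of that paper and add one term to it.

\begin{definition}
\label{def:pr}
Let $G\subset GL(V)$ be a finite linearly reductive subgroup scheme. A \emph{pseudo-reflection} of $G$ is a subgroup scheme $N$ with $\dim V/V^N=1$. If no proper subgroup scheme of $G$ contains all the pseudo-reflections, then $G$ is \emph{generated by pseudo-reflections}. If no proper normal subgroup scheme contains them all, then $G$ is \emph{normally generated by pseudo-reflections}.
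\end{definition}

\begin{definition}
A finite group scheme $G$ over $k$ is \emph{stable} if
\begin{enumerate}
\item[(a)] for $K/k$ finite, each subgroup scheme of $G_K$ is of the form $N_K$ with $N\subset G$, and
\item[(b)] over some finite Galois extension of $k$, it becomes a semi-direct product $\Delta\rtimes Q$, with $\Delta$ diagonalizable and $Q$ constant of order invertible in $k$.
\end{enumerate}
\end{definition}

When $k$ is algebraically closed, all finite linearly reductive group schemes are stable. The main theorem of \cite{sat}, Theorem 1.6 there, asserts that $k[V]^G$ is polynomial if $G$ is generated by pseudo-reflections, and that the converse holds for stable $G$.

\emph{In this wording the converse is false}, even over an algebraically closed field. In characteristic $p>2$, the dihedral group scheme $\mu_p\rtimes\Z/2$ has invariant ring $k[xy,x^p+y^p]$, but its only pseudo-reflection is $\Z/2$ (Example \ref{ex:dihedral}). The error lies in \cite[Cor 2.5]{sat}, which claims that the pseudo-reflections of a stable group scheme generate a normal subgroup scheme. That claim would make the two notions of generation in Definition \ref{def:pr} agree. Once they are distinguished, the theorem reads as follows.

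\begin{theorem}
\label{thm:main}
Let $k$ be any field and $G\subset GL(V)$ a finite linearly reductive subgroup scheme.
\begin{enumerate}
\item If $G$ is normally generated by pseudo-reflections, and in particular if it is generated by them, then $k[V]^G$ is polynomial.
\item If $G$ is stable and $k[V]^G$ is polynomial, then $G$ is normally generated by pseudo-reflections.
\end{enumerate}
\end{theorem}

Part (1) is stronger than the corresponding statement of \cite{sat}. Part (2) gives the original converse in every case in which that converse is true, since a subgroup scheme equal to $G$ is certainly normal. These cases have a simple description in terms of the identity component $G^0$.

\begin{corollary}
\label{cor:literal}
A stable subgroup scheme $G\subset GL(V)$ is generated by pseudo-reflections if and only if both $k[V]^G$ and $k[V]^{G^0}$ are polynomial.
\end{corollary}

Our method also gives the results of \cite{sat} on non-linear actions. Let $G$ be finite and linearly reductive, acting faithfully on a smooth affine $k$-scheme $U$. Suppose $G$ fixes $x\in U(K)$, where $K/k$ is finite, and let $V_x$ be the cotangent space of $U_K$ at $x$. A subgroup scheme $N\subset G$ is a \emph{pseudo-reflection at $x$} if $V_x^{N_K}$ has codimension $1$ in $V_x$. Normal generation is defined as before.

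\begin{corollary}
\label{cor:smooth}
In this setting, if $G$ is normally generated by pseudo-reflections at $x$, then the image of $x$ is a smooth point of $U/G$. The converse is true for $G$ stable and $U$ connected.
\end{corollary}

\begin{theorem}
\label{thm:torsor}
In the same setting, assume that $G$ is stable, $U$ is connected, and there are no pseudo-reflections at $x$. Then the image of $x$ has an open neighborhood in $U/G$ over whose smooth locus $U\rightarrow U/G$ is a $G$-torsor.
\end{theorem}

These are \cite[Cor 1.8]{sat}, with the same correction, and \cite[Thm 1.9]{sat}. Connectedness is tacit there. It is needed because $G$ could otherwise act trivially on the component containing $x$.

In \cite{sat}, the converse direction is proved by lifting $G$ and its representation to characteristic $0$, applying the classical theorem, and then using a theorem of Iwanari on toric stacks and purity of the branch locus. Theorem \ref{thm:torsor} requires Artin approximation in addition. Another route is to follow Serre's proof for finite groups \cite{serre}: first show that the quotient by the reflection subgroup is smooth, and then invoke purity, here Moret-Bailly's purity theorem for finite flat torsors \cite{mb,marrama}. We use none of these results, and our proof of (2) does not use (1). Instead we observe that, for a generically free action with flat quotient map, the points whose stabilizer is not contained in a given normal subgroup scheme are the zeros of a determinant (Proposition \ref{prop:det}). They therefore cannot be confined to codimension $2$.

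The ideas involved have clear precedents. Our proof of (1) is a streamlined form of the homological argument of Serre \cite{serre} and Smith \cite{smith}, which \cite{sat} also adapts. The determinant plays the role of the discriminant in the easy, flat case of purity of the branch locus. For finite groups, Broer and Chuai \cite{bc} obtain a generalization of Serre's theorem from free modules of covariants, which is close in spirit to Proposition \ref{prop:det}. The dual of our map $\Theta$ is the map in Auslander's theorem on skew group rings; see \cite{ly} for group schemes. The linearization in Section \ref{sec:smooth} is standard and is the one used in \cite{sat}.

Section \ref{sec:linear} contains the proof of Theorem \ref{thm:main}, followed by the counterexample and Corollary \ref{cor:literal}. Section \ref{sec:smooth} treats actions on smooth schemes.

\medskip
\noindent\textbf{Notation.} We fix an algebraic closure $\kb$ of $k$. Subgroup schemes are closed, and $\OO(X)$ is the coordinate ring of an affine scheme $X$. If $G$ acts on $U$, then $G_u$ is the scheme-theoretic stabilizer of $u\in U(k)$, and $U^N$ is the closed subscheme of fixed points of $N\subset G$. Statements of \cite{sat} are numbered as in the arXiv version.

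\section{Linear Actions on Polynomial Rings}
\label{sec:linear}

\subsection{Standard facts}
We use the following textbook results. Here $G$ is a finite group scheme over $k$.

\begin{enumerate}
\item[(A)] Linear reductivity means that all representations are semisimple. It passes to subgroup schemes and to field extensions \cite[\S2]{aov}. If $k=\kb$, then $G=G^0\rtimes G_{\red}$, where $G_{\red}$ is the constant group $G(k)$. In this case $G$ is linearly reductive if and only if $G^0$ is diagonalizable and $|G(k)|$ is invertible in $k$ (Nagata). See \cite[II.5.2.4, IV.3.3.6]{dg}.

\item[(B)] Let $G$ act on $U=\Spec A$, of finite type over $k$. Then $M=U/G=\Spec A^G$ is of finite type, and $\pi:U\rightarrow M$ is finite and surjective. The quotient commutes with flat base change on $M$, and so with field extensions. Suppose $k=\kb$. Then the fibers of $U(k)\rightarrow M(k)$ are the $G(k)$-orbits, and each orbit map induces a closed immersion $G/G_u\rightarrow U$. If every $G_u$ is trivial, then $\pi$ is a $G$-torsor; in particular, $U\times G\rightarrow U\times_MU$ is an isomorphism. See \cite[III.2.6.1, III.3.5.2]{dg} and \cite[\S12]{mumford}.

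\item[(C)] A finite morphism between smooth $k$-schemes of the same pure dimension is flat, and regularity descends along flat local homomorphisms of Noetherian rings \cite[Thms 23.1, 23.7]{mat}. A finitely generated $\mathbb{N}$-graded algebra $R$ with $R_0=k$ is polynomial if and only if it is regular at $R_+$ \cite[2.2.25]{bh}. Hence $k[V]^G$ is polynomial if and only if $k[V]$ is flat over it, a condition that is unaffected by extending $k$.
\end{enumerate}

\begin{lemma}
\label{l:finite}
If $G$ is finite and linearly reductive, then $G_{\kb}$ has finitely many subgroup schemes. If $G$ is stable, each of them is $N_{\kb}$ for a unique $N\subset G$.
\end{lemma}

\begin{proof}
By (A), a subgroup scheme of $G_{\kb}$ is determined by a subgroup of $G(\kb)$ and a subgroup scheme of the diagonalizable group $G^0_{\kb}$. The latter corresponds to a quotient of a finite character group. For the second claim, the ideal of a subgroup scheme of $G_{\kb}$ is finite-dimensional. It is therefore defined over a finite extension of $k$, and condition (a) applies.
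\end{proof}

\subsection{From pseudo-reflections to polynomial invariants}
The next lemma does not require the representation to be faithful.

\begin{lemma}
\label{l:tor}
Let $V$ be a finite-dimensional representation of a finite linearly reductive group scheme $G$, and suppose $k[V]^G$ is not polynomial. Then $G$ acts non-trivially on some finite-dimensional representation $W$ on which every $N\subset G$ with $\dim V/V^N=1$ acts trivially.
\end{lemma}

\begin{proof}
Put $A=k[V]$, $R=A^G$, and $T=\Tor_1^R(k,A)$, where $k=R/R_+$. Computing $T$ from a graded free resolution of $k$, we see that it is a finite-dimensional graded representation of $G$. By (C), the graded $R$-module $A$ is not free, so $T\neq0$. Let $W=T_d$ be the non-zero piece of least degree. Taking invariants is exact, so $T^G=\Tor_1^R(k,R)=0$. Thus $G$ acts non-trivially on $W$.

If $\dim V/V^N=1$, write $V=V^N\oplus kv$ as $N$-representations. Then $N$ acts trivially on $A/vA\simeq k[V^N]$. From $0\rightarrow A(-1)\stackrel{v}{\rightarrow}A\rightarrow A/vA\rightarrow0$ we get an exact sequence
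\[
0=T_{d-1}\longrightarrow T_d\longrightarrow\Tor_1^R(k,A/vA).
\]
The last map is $N$-equivariant and $N$ acts trivially on its target. Hence $N$ acts trivially on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
If $k[V]^G$ were not polynomial, the kernel of $G\rightarrow GL(W)$ would be a proper normal subgroup scheme containing every pseudo-reflection.
\end{proof}

\subsection{From polynomial invariants to pseudo-reflections}
Theorems \ref{thm:main}(2) and \ref{thm:torsor} both rest on the following proposition.

\begin{proposition}
\label{prop:det}
Assume $k=\kb$. Let a finite linearly reductive group scheme $G$ act on a smooth affine scheme $U$, and let $H\subset G$ be normal. Suppose that
\begin{enumerate}
\item[(i)] $\pi:U\rightarrow M=U/G$ is flat,
\item[(ii)] $G_u=1$ for all $u\in U(k)$ outside a nowhere dense closed set $Z_1$, and
\item[(iii)] $G_u\subset H$ for all $u\in U(k)$ outside a closed set $Z_2$ of codimension at least $2$.
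\end{enumerate}
Then $G_u\subset H$ for all $u\in U(k)$.
\end{proposition}

\begin{proof}
Write $U=\Spec A$ and $R=A^G$. The morphism $U\times G\rightarrow U\times_MU$ given by $(u,g)\mapsto(u,gu)$ corresponds to a map
\[
\Theta:A\otimes_RA\longrightarrow A\otimes_k\OO(G).
\]
We regard both sides as $A$-modules through the first factor. By (i), they are finite and projective. By (ii) and (B), $\Theta$ is an isomorphism away from the nowhere dense set $\pi^{-1}\pi(Z_1)=\bigcup_{g\in G(k)}gZ_1$.

Let $H$ act on the second factors, by left translation in the case of $\OO(G)$. Then $\Theta$ is equivariant. As $H$ is normal, $\OO(G)^H=\OO(G/H)$. As $H$ is linearly reductive, the map on invariants
\[
\theta:A\otimes_RA^H\longrightarrow A\otimes_k\OO(G/H)
\]
is a direct summand of $\Theta$. So $\theta$ too is a map of finite projective $A$-modules which is an isomorphism on a dense open set. Its source and target thus have the same rank, and $\det\theta$ is a section of a line bundle on $U$.

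We now find the zeros of $\det\theta$. Fix $u\in U(k)$. Pullback along the orbit map $g\mapsto gu$ is an $H$-equivariant surjection $A\rightarrow\OO(G/G_u)$, by (B). It remains surjective on $H$-invariants. The fiber of $\theta$ at $u$ therefore has image
\[
\OO(G/G_u)^H=\OO(G/G_u)\cap\OO(G/H)\subset\OO(G).
\]
This is all of $\OO(G/H)$ if and only if $G\rightarrow G/H$ is invariant under right translation by $G_u$, that is, if and only if $G_u\subset H$. Hence
\[
(\det\theta)(u)=0\quad\Longleftrightarrow\quad G_u\not\subset H.
\]
By (iii), the zero locus of $\det\theta$ lies in $Z_2$. By Krull's principal ideal theorem, each of its components has codimension at most $1$. So it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $H$ be a normal subgroup scheme containing all pseudo-reflections. We must show $H=G$. Invariants commute with field extension, so Lemma \ref{l:finite} shows that $H_{\kb}$ contains all pseudo-reflections of $G_{\kb}$. We may therefore assume $k=\kb$.

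Let $U=\Spec k[V]$, which is the dual representation $V^*$. For each $N\subset G$, the fixed locus $U^N$ is a linear subspace, of dimension $\dim V^N$ by semisimplicity. Put
\[
Z_1=\bigcup_{N\neq1}U^N,\qquad Z_2=\bigcup_{N\not\subset H}U^N.
\]
These unions are finite by Lemma \ref{l:finite}. The subspaces making up $Z_1$ are proper, since the action is faithful. Those making up $Z_2$ have codimension at least $2$, since an $N\not\subset H$ is neither trivial nor a pseudo-reflection. Every $u$ lies in $U^{G_u}$, so hypotheses (ii) and (iii) of Proposition \ref{prop:det} hold. Hypothesis (i) holds by (C). Applying the proposition at the origin, whose stabilizer is $G$, we get $G\subset H$.
\end{proof}

\subsection{Generation versus normal generation}
Theorem \ref{thm:main} is now proved. We next show that the word ``normally'' cannot be dropped from part (2).

\begin{example}
\label{ex:dihedral}
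Let $k$ be algebraically closed of characteristic $p>2$. Let $G=\mu_p\rtimes\langle s\rangle$ act on $V=kx\oplus ky$ by
\[
t:(x,y)\mapsto(tx,t^{-1}y)\quad(t\in\mu_p),\qquad s:(x,y)\mapsto(y,x).
\]
Here $s$ has order $2$ and acts on $\mu_p$ by inversion. The action is faithful, and $G$ is linearly reductive and stable.

The $\mu_p$-invariants are spanned by the monomials $x^ay^b$ with $a\equiv b$ mod $p$. So the $G$-invariants are spanned by the elements $(xy)^a$ and $(xy)^a(x^{pj}+y^{pj})$. Each $x^{pj}+y^{pj}$ is symmetric in $x^p$ and $y^p$, hence is a polynomial in $x^p+y^p$ and $(xy)^p$. Therefore
\[
k[V]^G=k[xy,\;x^p+y^p],
\]
which is a polynomial ring.

By (A), the subgroup schemes of $G$ are $1$, $\langle s\rangle$, $\mu_p$, and $G$. Since $V^{\mu_p}=0$, the only pseudo-reflection is $\langle s\rangle$. Thus $G$ is not generated by pseudo-reflections, contrary to Theorems 1.3 and 1.6 and Corollary 1.8 of \cite{sat}.

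The subgroup scheme $\langle s\rangle$ is not normal. Indeed, for $t=1+\epsilon\in\mu_p(k[\epsilon]/\epsilon^2)$ we have $tst^{-1}=t^2s\notin\{1,s\}$. The two conjugate subgroup schemes are different, but they agree on the closed fiber. The proof of \cite[Cor 2.5]{sat} compares them only on that fiber.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:literal}]
By Lemma \ref{l:finite} and (C), we may assume $k=\kb$. Let $E$ be the smallest subgroup scheme containing the pseudo-reflections of $G$, and let $D\subset E$ be the smallest one containing those of $G^0$. Conjugation by $G(k)$ permutes both sets of pseudo-reflections, so $G(k)$ normalizes $D$ and $E$. Since $G^0$ is commutative, Theorem \ref{thm:main} shows that $k[V]^{G^0}$ is polynomial if and only if $D=G^0$.

Suppose $E=G$. Then $k[V]^G$ is polynomial by Theorem \ref{thm:main}(1). If $N$ is a pseudo-reflection, then $N^0$ is trivial or a pseudo-reflection, so
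\[
N=N^0\rtimes N_{\red}\subset D\rtimes G_{\red}.
\]
Hence $D\rtimes G_{\red}=G$, and so $D=G^0$.

Conversely, suppose both rings are polynomial. Then $E$ contains $D=G^0$ and is normalized by $G(k)$, so it is normal. Theorem \ref{thm:main}(2) gives $E=G$.
\end{proof}

\section{Actions on Smooth Schemes}
\label{sec:smooth}

We keep the notation of Corollary \ref{cor:smooth}, and write $U=\Spec A$ and $\pi:U\rightarrow M=U/G$. Since $x$ is fixed, (B) shows that it is the only point in its fiber of $U_K\rightarrow M_K$. Likewise, its image $x_0\in U$ is the only point in its fiber of $\pi$.

\begin{lemma}
\label{l:linearize}
The scheme $M$ is smooth at $\pi(x_0)$ if and only if $K[V_x]^{G_K}$ is polynomial. If $G$ is stable and $U$ is connected, then $G_K$ acts faithfully on $V_x$.
\end{lemma}

\begin{proof}
Let $\mf{m}\subset A\otimes_kK$ be the ideal of $x$, and let $y\in M_K$ be the image of $x$. An equivariant section of $\mf{m}\rightarrow V_x$ induces an equivariant isomorphism $K[[V_x]]\simeq\hat{\OO}_{U_K,x}$. As $x$ is the only point over $y$, flat base change gives
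\[
\hat{\OO}_{M_K,y}=(\hat{\OO}_{U_K,x})^{G_K}\simeq K[[V_x]]^{G_K}.
\]
The right side is the completion of $K[V_x]^{G_K}$ at its irrelevant ideal. Since $y$ is $K$-rational, the first claim follows from (C).

If $G$ is stable, the kernel of its action on $V_x$ is $N_K$ for some $N\subset G$. Then $N$ acts trivially on $\hat{\OO}_{U_K,x}$. If $U$ is connected, then $A$ is a domain, so the flat map $A\rightarrow\hat{\OO}_{U_K,x}$ is injective. Thus $N$ acts trivially on $U$, and $N=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Suppose $M$ is not smooth at $\pi(x_0)$. By Lemma \ref{l:linearize}, we can apply Lemma \ref{l:tor} to $G_K$ and $V_x$. View the resulting $W$ as a representation of $G$ over $k$. Its kernel is a proper normal subgroup scheme of $G$ containing every pseudo-reflection at $x$. This proves the first assertion.

For the converse, $G_K$ is stable, and by Lemma \ref{l:linearize} it acts faithfully on $V_x$ with polynomial invariants. By Theorem \ref{thm:main}(2), it is normally generated by pseudo-reflections. Each of these is $N_K$ for a pseudo-reflection $N$ at $x$. So a normal $H\subset G$ containing all such $N$ satisfies $H_K=G_K$, and hence $H=G$.
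\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsor}]
Let $n=\dim U$, and let $N\neq1$ be a subgroup scheme of $G$. The tangent space of $(U^N)_K$ at $x$ is $(V_x^*)^{N_K}$. It has dimension at most $n-2$, because $G_K$ acts faithfully on $V_x$ and $N$ is not a pseudo-reflection at $x$. So every irreducible component of $U^N$ through $x_0$ has dimension at most $n-2$.

Let $Z$ be the union of the components of dimension at least $n-1$ of the finitely many $U^N$ with $N\neq1$. Then $x_0\notin Z$, so $M\smallsetminus\pi(Z)$ is an open neighborhood of $\pi(x_0)$. Let $M'$ be any smooth affine open subset of it, and put $U'=\pi^{-1}(M')$.

The map $U'_{\kb}\rightarrow M'_{\kb}$ is flat by (C). By Lemma \ref{l:finite}, a point of $U'(\kb)$ with non-trivial stabilizer lies on one of the schemes $(U^N\cap U')_{\kb}$ with $N\neq1$, and these have codimension at least $2$. Proposition \ref{prop:det} with $H=1$ now shows that all stabilizers are trivial. By (B), $U'_{\kb}\rightarrow M'_{\kb}$ is a torsor, and therefore so is $U'\rightarrow M'$.
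\end{proof}

\end{document}
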